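\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Farthest Point Map on the Platonic Solids and the Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\G{{\cal G}}
\def\E{{\cal E}}
\def\dg{^{\circ}}

\begin{document}
\maketitle

\begin{abstract}
Schwartz described the farthest point map on the regular dodecahedron by a computer-assisted argument. We prove, by hand, a single formula which describes the map on the regular octahedron, dodecahedron and icosahedron, and a variant for the cube. We also find the limit set of the map on the boundary of the $N$-cube for every $N$. This set is the union of the diagonals of the facets only when $N=3,4$. It shrinks for $5\le N\le 9$, and for $N\ge 10$ it is just the set of vertices.
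\end{abstract}

\section{Introduction}

Let $X$ be the boundary of a centrally symmetric convex polytope, with its path metric $d_X$ and its antipodal map $A$. The {\it farthest point map\/} sends $p$ to the set ${\cal F}_p$ of points at maximal distance from $p$. Following Schwartz, we work with
$$\G_p=A({\cal F}_p)={\cal F}_{Ap}.$$
An {\it orbit\/} is a sequence with $p_{k+1}\in\G_{p_k}$. We call $p$ {\it fixed\/} if $p\in\G_p$. The {\it limit set\/} consists of all accumulation points of all orbits.

Rouyer computed the farthest point map on the regular tetrahedron [{\bf R1}] and studied it on general convex polyhedra [{\bf R2}]. Wang [{\bf W}] proved that on a centrally symmetric convex polyhedron in $3$-space every orbit converges to a fixed point. Schwartz computed the map on the regular octahedron [{\bf S1}] and then, using a computer search and hundreds of polynomial positivity checks, on the regular dodecahedron [{\bf S2}]. He remarks there that the cube and icosahedron appear to resemble the octahedron, but he does not treat them. More recently, Yamagishi [{\bf Y}] showed that on the $3$-cube and the $4$-cube the limit set is the union of the diagonals of the facets.

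We will show that the main theorem of [{\bf S2}] is one case of a general rule, governed by a family of closed geodesics. Slice the solid by the planes through its center perpendicular to the face axes (for the cube and octahedron) or the vertex axes (for the dodecahedron and icosahedron). We call the resulting curves {\it equators\/}. They are closed geodesics of a common length $2L$.

Each region in the complement of the equators has a point equidistant from its sides. Join this point to the corners of the region, and let $\E$ be the union of all these segments. The graph $\E$ cuts $X$ into convex quadrilaterals, the {\it states\/}. There are $12$ on the cube, $24$ on the octahedron, $60$ on the icosahedron, and $180$ on the dodecahedron, where they are the states of [{\bf S2}].

One diagonal $KK'$ of a state $\Sigma$ is an arc of an equator. A second equator passes through each of the {\it ends\/} $K,K'$, and the sides of $\Sigma$ bisect the angles between the equators there. Draw $KK'$ horizontally, and let $y$ denote the signed height above it. The {\it leaves\/} are the vertical segments in $\Sigma$.

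At the end $K$, let $a$ be the unit vector pointing to $K'$ and let $b$ be the upward unit vector along the second equator. In the affine coordinates
$$\alpha=2\langle z-K,a\rangle/L,\qquad \beta=2\langle z-K,b\rangle/L$$
we define two mutually inverse maps
\begin{equation}\label{rhomb}
R_K^{\pm}(\alpha,\beta)=\Big(\alpha,\ \frac{\beta\pm\alpha^2}{1\pm\beta}\Big).
\end{equation}
These are rhombus maps in the sense of [{\bf S2}], for the rhombus $|\alpha|,|\beta|\le1$. We define $R_{K'}^{\pm}$ likewise. All four maps move points vertically.

\begin{theorem}[Main]\label{main}
Let $X$ be the regular octahedron, dodecahedron or icosahedron, and let $p$ lie in the state $\Sigma$. Let $p_+$ be the lower of the points $R_K^+p,\ R_{K'}^+p$, and let $p_-$ be the higher of $R_K^-p,\ R_{K'}^-p$. Then
$$d_X(Ap,p_{\pm})^2=L^2+\big(y(p)+y(p_{\pm})\big)^2 .$$
The set $\G_p$ consists of whichever of $p_+,p_-$ gives the larger value, or of both in case of a tie.
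\end{theorem}

The equators of the dodecahedron cross at angles of $36\dg$ and $72\dg$. This explains the Penrose rhombi in [{\bf S2}]. The rest of Schwartz's picture also holds on all three solids.

\begin{corollary}\label{cities}
On these solids every orbit converges, and both the fixed set and the limit set equal $\E$. Each state is divided into four closed disks, the {\rm cities}, according to which of the four rhombus maps Theorem \ref{main} selects. Each city is bounded by a side of the state and by arcs of curves of degree at most $3$.
\end{corollary}

On the cube, rhombus maps do not suffice.

\begin{theorem}\label{cube}
Identify a face of the cube with $[-1,1]^2$, and let $p=(s,y)$ with $0\le y\le s\le1$. Put
$$Y_*=\min\Big(\frac{s^2+2y}{2+y},\ \frac{2-2s+s^2+2y+sy}{4-s+y}\Big).$$
Then $\G_p=\{(s,Y_*)\}$ if $y>0$, and $\G_p=\{(s,\pm Y_*)\}$ if $y=0$. The limit set is again $\E$, the union of the diagonals of the faces.
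\end{theorem}

Both expressions occur in Yamagishi's analysis of the $4$-cube. The first is the formula given for the $3$-cube in [{\bf Y}, \S2], but the second is needed too, for instance at $p=(1,0)$.

The cases $N=3,4$ suggest that the limit set on the $N$-cube is always the union of the diagonals of the facets. This fails for every $N\ge5$. Here is the correct statement.

\begin{theorem}\label{ncube}
Let $X=\partial[-1,1]^N$ with $N\ge3$. Every orbit converges. The limit set equals the fixed set, and consists of the vertices together with the images, under the symmetries of $X$, of the points
$$(1,t,\ldots,t),\qquad 0\le t\le\min\Big(1,\ \frac{9-N}{3N-7}\Big).$$
The intrinsic diameter of $X$ is $\sqrt{4N+8}$, and the intrinsic radius $\min_p\max_q d_X(p,q)$ is $\max(4,\sqrt{N+7})$.
\end{theorem}

For $N=5,6,7,8,9$ the bound on $t$ is $1/2$, $3/11$, $1/7$, $1/17$, $0$. For $N\ge10$ every orbit tends to a vertex. The ratio of radius to diameter decreases with $N$, as Yamagishi expected. We do not compute the whole map on the higher cubes, and we do not treat the other regular polytopes of dimension $4$ or more.

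As in [{\bf R1}], [{\bf S1}], [{\bf S2}] and [{\bf Y}], we find farthest points as circumcenters of unfolded copies of the source point. The new ingredient is to regard each unfolding as a glide reflection, and to compare unfoldings by their glide lengths and axes. The decimals below come from square roots and from trigonometric functions of multiples of $18\dg$.

In \S2 we discuss mirrors and glide reflections. In \S3 we reduce the Main Theorem to a lower bound, the Comparison Lemma, which we prove in \S4. In \S5 we deduce Corollary \ref{cities}. In \S6 we treat the cubes.

\section{Preliminaries}

\subsection{Mirrors}

Let $X$ be any of the polytopes above. The hyperplanes of its reflection symmetries, the {\it mirrors\/}, cut $X$ into closed {\it chambers\/}. We use two standard facts about convex hypersurfaces. First, shortest paths do not branch [{\bf BBI}, Ch.~10]. Second, a shortest path between interior points of two facets avoids the faces of codimension at least $2$ in $X$, and it unfolds to a straight segment [{\bf MP}, \S1].

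The following reflection argument appears in [{\bf Y}].

\begin{lemma}\label{chamber}
If $q\in\G_p$ then some chamber contains both $p$ and $q$.
\end{lemma}

\startproof
Otherwise some mirror, with reflection $\sigma$, strictly separates $p$ from $q$. It then strictly separates $Ap$ from $\sigma q$. Take a shortest path from $Ap$ to $\sigma q$ and reflect the part after it first meets the mirror. The new path ends at $q$, has the same length, and branches off the old one. So it is not shortest, and $d_X(Ap,q)<d_X(Ap,\sigma q)$. This contradicts $q\in{\cal F}_{Ap}$.
\endproof

\begin{lemma}\label{once}
Let $\gamma$ be a shortest path from the interior of a chamber $C$ to the interior of $A(C)$. Then $\gamma$ meets each mirror exactly once. If $\gamma$ passes from a facet $\Phi$ to a facet $\Phi'$, then each point of $C$ is at least as close, in the ambient space, to the center of $\Phi$ as to that of $\Phi'$.
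\end{lemma}

\startproof
Every mirror strictly separates the endpoints of $\gamma$. If $\gamma$ met a mirror twice, reflecting the part in between would give another shortest path. By non-branching, this part would lie in the mirror. Then $\gamma$ and its mirror image would share an arc, and so coincide, which is absurd. For the second statement, $\Phi\cap\Phi'$ lies in the mirror which swaps the two centers. Since $\gamma$ crosses this mirror only once, $C$ lies on the side of $\Phi$.
\endproof

\subsection{Glides}

Until \S6, $X$ is a surface. Fix a chamber $C$ in a face $\Pi$. Its corners are the center $O$ of $\Pi$, an edge midpoint $M$, and a vertex $V$.

Develop a chain of faces from $\Pi$ to $A(\Pi)$ into the plane of $\Pi$. Composing $A$ with this development gives an orientation reversing isometry $h$, the {\it glide\/} of the chain. A geodesic from $q$ to $Ap$ along the chain develops to the segment from $q$ to $hp$. Reversing the chain and applying $A$ replaces $h$ by $h^{-1}$.

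Let $L_h$ be the translation length of $h$, let $s_h$ be a coordinate along its axis, and let $t_h$ be the signed distance to its axis. Put
\begin{equation}\label{F}
F_h(p,q)=\min_{\pm}|q-h^{\pm1}p|^2=\big(L_h-|s_h(p)-s_h(q)|\big)^2+\big(t_h(p)+t_h(q)\big)^2.
\end{equation}
Call $h$ {\it relevant\/} if it is the glide of a shortest path from the interior of $C$ to the interior of $A(C)$. There are finitely many such glides, so by continuity
\begin{equation}\label{lower}
d_X(Ap,q)^2\ge\min_{h\ {\rm relevant}}F_h(p,q),\qquad p,q\in C.
\end{equation}

The faces along an equator contain a flat cylinder of half-width $w$ about it, its {\it band\/}. We use the following scales. The last column gives the least angle at which two equators cross.
$$\begin{array}{l|ccc}
 & L & w & \theta_0\\ \hline
\hbox{cube, edge }2 & 4&1&90\dg\\
\hbox{octahedron, edge }1&3/2&\sqrt3/4&60\dg\\
\hbox{icosahedron, edge }1&5/2&\sqrt3/4&60\dg\\
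\hbox{dodecahedron, face inradius }1&6\sin72\dg&1-\cos72\dg&36\dg
\end{array}$$
In each case
\begin{equation}\label{thin}
2w/L\le\tan(\theta_0/2).
\end{equation}
A band unrolls to a strip, on which $A$ lifts to a glide $g$ of length $L$ along the equator. Strips are convex. Hence, when $C$ lies in the band,
\begin{equation}\label{upper}
d_X(Ap,q)^2\le F_g(p,q),\qquad p,q\in C.
\end{equation}

\subsection{The States in a Chamber}\label{states}

On the octahedron and icosahedron, the equators cross $\Pi$ along its three midlines, and $\Pi$ lies in all three bands. The chamber $C$ is half of a kite-shaped state, whose leaves are parallel to $OV$.

On the dodecahedron, put the edge midpoints of $\Pi$ at the powers of $\omega=e^{2\pi i/5}$. Let $c=\cos72\dg$ and $T=\tan36\dg$, so that $O=0$, $M=1$, $V=1+iT$. The equators cross $\Pi$ along the lines $t_j=0$, where $t_j(z)=\langle z,\omega^j\rangle-c$. At the corners of $C$ we have
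\begin{equation}\label{table}
\begin{array}{c|ccccc}
&t_0&t_1&t_2&t_3&t_4\\ \hline
O&-c&-c&-c&-c&-c\\
M&w&0&-1.118\ldots&-1.118\ldots&0\\
V&w&w&-w&-1.545\ldots&-w
\end{array}
\end{equation}
Let $K\in OV$ be the point where $t_0=t_1=0$. Let $J\in OM$ be such that $KJ\perp OV$. The triangle $OKJ$ is half of a state $\Sigma_0$ with equator $t_0=0$ and leaves parallel to $OJ$. The rest of $C$ is the state $\Sigma_1=KJMV$, with equator $t_1=0$ and ends $K,M$. By (\ref{table}), $C$ lies in the bands of $t_0,t_1,t_4$.

So, on all three solids, a state $\Sigma$ whose interior meets $C$ has two properties. Every leaf through a point of $\Sigma\cap C$ lies in $C$. Also, $C$ lies in the bands of the three equators through the ends of $\Sigma$.

\section{The Proof in Broad Strokes}

\subsection{Rhombus Maps as Circumcenters}

Let $\Sigma$ be as above. Take an end $K$ as the origin, with $a=1$ and $b=e^{i\theta}$, $0<\theta<\pi$. The two equators through $K$ have glides
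$$gz=\overline z+L,\qquad kz=e^{2i\theta}\overline z+Le^{i\theta}.$$
Let $p=s+iy\in\Sigma$. The points equidistant from $gp$ and $g^{-1}p$ are the points $q=s+iY$. If $p$ and $q$ have coordinates $(\alpha,\beta)$ and $(\alpha,\beta')$, then
\begin{equation}\label{bisect}
\begin{split}
|q-k^{\pm1}p|^2-|q-gp|^2&=2\sin\theta\,\big[2(s^2-yY)\sin\theta-2s(y+Y)\cos\theta\mp L(Y-y)\big]\\
&=L^2\big[\alpha^2-\beta\beta'\mp(\beta'-\beta)\big].
\end{split}
\end{equation}

On $\Sigma$ we have $|\beta|\le\alpha<1$, because $|KK'|<L/2$. So (\ref{bisect}) tells us two things. First, $R_K^{\pm}p$ is the circumcenter of $gp,\ k^{\pm1}p,\ g^{-1}p$. Second, $F_k(p,q)\ge F_g(p,q)$ exactly when $q$ lies between $R_K^-p$ and $R_K^+p$.

The map $R_K^+$ is an increasing homeomorphism of each vertical segment $|\beta|\le\alpha$. It fixes the endpoints and moves the other points up. The state $\Sigma$ is the intersection of the quadrants $|\beta|\le\alpha$ at its two ends. Hence $p_{\pm}$ lie on the leaf through $p$, and $p_+=p_-=p$ when $p\in\partial\Sigma$.

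\subsection{The Upper Bound}

\begin{lemma}[Triangle]\label{triangle}
Let $p\in\Sigma\cap C$ and $q\in C$. If $y(q)\ge-y(p)$ then $q$ lies in the triangle $gp,\ kp,\ g^{-1}p$. Otherwise $q$ lies in the triangle $gp,\ k^{-1}p,\ g^{-1}p$.
\end{lemma}

\startproof
The points $g^{\pm1}p$ have height $-y(p)$, and $k^{\pm1}p$ has height $-y(p)\pm L(1\pm\beta)\sin\theta$. So the triangles are nondegenerate and lie on the expected sides of their common base. It remains to show that $q$ lies weakly to the left of each directed side of the quadrilateral $gp,\ kp,\ g^{-1}p,\ k^{-1}p$.

After a rotation about $K$, such a side runs from $e^{-2i\phi}\overline p+Le^{-i\phi}$ to $e^{2i\phi}\overline p+Le^{i\phi}$, where $2\phi\in\{\theta,\pi-\theta\}$. The inequality we want is
$${\rm Re}\big[(\overline p\cos2\phi+L\cos\phi-q)(L+2p\cos\phi)\big]\ge0.$$
Write $p=w(u/\sin\phi+iv/\cos\phi)$, and write $q$ in the same way with $u',v'$. Both points lie in both bands, so $|u|+|v|\le1$ and $|u'|+|v'|\le1$. Put $\lambda=(2w/L)\cot\phi$ and $\mu=(2w/L)\tan\phi$. By (\ref{thin}), $\lambda,\mu\le1$. Divided by $(L^2/2)\cos\phi$, our expression becomes
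$$\big(2+(\lambda-\mu)u-(\lambda+\mu)u'\big)(1+\lambda u)+\mu v\big((\lambda-\mu)v+(\lambda+\mu)v'\big).$$
Let $B=|\lambda-\mu||v|+(\lambda+\mu)|v'|$. The first factor is at least $2-2\max(\lambda,\mu)+B\ge B$. The second factor is at least $|v|$. The last term is at least $-|v|B$. So the sum is nonnegative.
\endproof

Suppose $P_1,P_2,P_3$ lie on a circle with center $z$ and radius $r$, and $q=\sum\lambda_iP_i$ is a convex combination. Then $\sum\lambda_i|q-P_i|^2=r^2-|q-z|^2$, and so
\begin{equation}\label{circ}
\min_i|q-P_i|^2\le r^2-|q-z|^2.
\end{equation}
Apply the Triangle Lemma at the end which defines $p_+$ or $p_-$, as appropriate. By (\ref{upper}) and (\ref{circ}), each $q\in C$ satisfies, for one of the two signs,
\begin{equation}\label{cap}
d_X(Ap,q)^2\le F_g(p,p_{\pm})-|q-p_{\pm}|^2.
\end{equation}

\subsection{The End of the Proof}

In \S4 we prove the matching lower bound.

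\begin{lemma}[Comparison]
If $p\in\Sigma\cap C$ and $q$ lies on the segment $p_-p_+$, then $d_X(Ap,q)^2=F_g(p,q)$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $q\in\G_p$. By Lemma \ref{chamber} we may choose $C$ to contain $p$ and $q$. If $p$ is interior to $\Sigma$, then the interior of $\Sigma$ meets $C$. If $p\in\E$, then $p_{\pm}=p$ for every state containing $p$, so we work with one whose interior meets $C$. (The value $|y(p)|$ is the same for all these states, since their sides are angle bisectors.)

The Comparison Lemma gives
$$d_X(Ap,p_{\pm})^2=F_g(p,p_{\pm})=L^2+(y(p)+y(p_{\pm}))^2.$$
Since $q$ is at least as far from $Ap$ as both $p_+$ and $p_-$, Equation (\ref{cap}) forces $q$ to be one of them.
\endproof

\section{The Comparison Lemma}

\subsection{The Setup}

Let $p,q$ be as in the Comparison Lemma. Let $m\in\Sigma\cap C$ be their midpoint, and put $\delta=|p-q|$ and $y=y(m)$. If the axis of $h$ makes an angle $\theta_h$ with that of $g$, then (\ref{F}) reads
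\begin{equation}\label{mid}
F_h=(L_h-\delta\sin\theta_h)^2+4t_h(m)^2,\qquad F_g=L^2+4y^2.
\end{equation}
By (\ref{lower}) and (\ref{upper}), it suffices to show $F_h\ge F_g$ for all relevant $h$.

We already know that $F_k\ge F_g$ for the second equator $k$ at either end. Let $P$ be the product of the distances from $m$ to the two angle bisectors at that end. Then $t_k(m)^2-y^2=2P\sin\theta$, so $F_k\ge F_g$ says
\begin{equation}\label{step}
\delta(2L-\delta\sin\theta)\le8P.
\end{equation}

On the octahedron there is nothing more to do. Adjacent faces have centers at different distances from $O$. So, by Lemma \ref{once}, a shortest path from $C$ to $A(C)$ visits just four faces. The six such chains follow the three equators through $\Pi$.

\subsection{The Icosahedron}

Put $V$ at the north pole. Ordered by distance from $V$, the faces form a north cap, five upper belt faces, five lower belt faces, and a south cap. By Lemma \ref{once}, a relevant path crosses some number $i$ of edges inside the north cap, then one upper and one lower belt face, then some number $j$ of edges inside the south cap.

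The mirrors through $V$ give ten meridians, and the path crosses five consecutive ones. These meridians contain upper and lower vertices of the belt alternately. Replacing $h$ by $h^{-1}$ if necessary, we may assume the first one contains an upper vertex. Develop the belt so that the five vertices are
$$(0,\sqrt3/2),\quad(1/2,0),\quad(1,\sqrt3/2),\quad(3/2,0),\quad(2,\sqrt3/2).$$
The path enters the belt through the top edge over $[i-1,i]$ and leaves through the bottom edge $[3/2-j,5/2-j]$. The two belt faces are adjacent, so $i+j\in\{2,3\}$. In this development $V=(i-1/2,\sqrt3)$ and $hV=(2-j,-\sqrt3/2)$.

For $i=j=0$ the glide would be horizontal. Raising $i$ or $j$ by $1$ composes it with a $60\dg$ rotation and turns its axis by $-30\dg$. Resolving $hV-V$ along the direction $-30\dg(i+j)$, we find two kinds of glides.
\begin{enumerate}
\item $L_h=5/2$, and the axis is parallel to an edge and at distance $w$ from $V$.
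\item $L_h=3\sqrt3/2$, and the axis is perpendicular to an edge and at distance $1/4$ from $V$.
\end{enumerate}
In the first case, every point of $\Pi$ is at least as far from the axis as from the parallel midline of $\Pi$. So $F_h\ge F_g$ by (\ref{mid}).

For the second case, take coordinates with $V=(0,w)$ and $M=(1/4,0)$. Write $m=(s,w-x)$, where $0\le\sqrt3s\le x\le1/\sqrt3$. Put $b=x(1-\sqrt3x)$, so that $b<0.145$. At the end $M$,
$$8P=2(x-\sqrt3s)(1-\sqrt3x-s)\le2b.$$
Since $\delta\le1/\sqrt3$, Equation (\ref{step}) gives $\delta<0.07$. A second application gives $2L_h\delta\le2.2b$. Let $e$ be the size of the component of $m-V$ normal to the axis of $h$. Then $|t_h(m)|\ge|1/4-e|$, and (\ref{mid}) gives
$$F_h-F_g\ge2\sqrt3x-4x^2-(2e-4e^2)-2.2\,b\sin\theta_h.$$

If $\theta_h=90\dg$ then $e=s\le x/\sqrt3$. The right side is at least $(4/\sqrt3-2.2)b\ge0$.

Otherwise $\theta_h=30\dg$ and $e\le2x/\sqrt3$. When $x\le\sqrt3/8$ we have $2e-4e^2\le4x/\sqrt3-16x^2/3$, so the right side is at least $(2/\sqrt3-1.1)x\ge0$. When $x\ge\sqrt3/8$ it is at least $9/16-1/4-0.16>0$. This finishes the icosahedron.

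\subsection{The Glides of the Dodecahedron}

By Lemma \ref{once}, applied to the point $O$, a relevant chain has the form
$$\Pi,\ \Phi_1,\ldots,\Phi_i,\ \Psi_1,\ldots,\Psi_j,\ A(\Pi),$$
where the $\Phi$'s are distinct neighbors of $\Pi$ and the $\Psi$'s are distinct neighbors of $A(\Pi)$.

We claim that $i\le2$. If not, develop the chain so that $\Phi_2$ lies above its base edge $[0,1]$, with $\Phi_1$ on the left. The first edge crossed leaves $0$ in the direction $216\dg$. The line containing this edge also contains the top vertex $1+e^{2\pi i/5}$ of the third edge crossed. The interior of the second edge lies above this line, and the interior of the third edge lies below it. No straight segment crosses these three edges in order. Likewise $j\le2$. The chains that remain are among those considered in [{\bf S2}, \S4].

The shorter chain $\Pi,\Phi_i,\Psi_1,A(\Pi)$ follows an equator. In this subsection we call its glide $f$ and use coordinates with $fz=\overline z+L$. Put $T'=2\sin36\dg$. We may take the vertices of $\Pi$ to be
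$$\pm T+iw,\qquad\pm T'-iw,\qquad-1.545\ldots i.$$
The first and last edges crossed by the shorter chain have endpoints
$$u_+=T+iw,\quad u_-=T'-iw;\qquad v_+=L-T'+iw,\quad v_-=L-T-iw.$$
The identity $\tan72\dg+\tan36\dg=4\sin72\dg$ is equivalent to
\begin{equation}\label{gold}
(L/2-T)\tan18\dg=w.
\end{equation}
Let $\rho(u_{\pm})$ and $\rho(v_{\pm})$ be the rotations by $\pm36\dg$ about these points. When $i=2$, the chain detours around one of the points $u=u_\pm$. When $j=2$, it detours around one of the points $v=v_\pm$. Up to inversion, then, $h$ is $f$ or $\rho(u)f$ or $\rho(u)\rho(v)f$. Put
$$D=\sqrt{L^2+4w^2}=5.871\ldots,\qquad w'=T\sin18\dg=0.2245\ldots$$

Let $h=\rho(u_{\pm})f$. This glide maps $f^{-1}u_\pm$ to $u_\pm$. So its axis passes through ${\rm Re}(u_\pm)-L/2$, in the direction $\pm18\dg$. By (\ref{gold}) the axis is at distance $w'$ from $u_\pm$, and hence $L_h^2+4w'^2=D^2$. In the case of $u_+$ the axis passes through $iw$, again by (\ref{gold}), so $-T+iw$ is also at distance $w'$. In both cases the remaining vertices of $\Pi$ are at distance more than $0.4$.

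Let $h=\rho(u)\rho(v)f$ and $z=f^{-1}v$. Then $hz-z=(u-z)+e^{\pm i\pi/5}(v-u)$, with the sign of $u$. The axis has direction $\pm36\dg$ if $u$ and $v$ have the same sign, and is horizontal otherwise. Resolving along the axis gives
$$\begin{array}{ll}
(u_+,v_+),\ (u_-,v_-):&L_h=4\sin72\dg+4\sin36\dg=6.155\ldots\\
(u_-,v_+):&L_h=2T'+(L-2T')\cos36\dg+2w\sin36\dg=5.877\ldots
\end{array}$$
For $(u_+,v_-)$, Equation (\ref{gold}) gives $hz-z=L+2iw$. Here $L_h=L$ and the axis has height $2w$.

Returning to the notation of \S\ref{states}, each relevant glide is of one of three types.
\begin{enumerate}
\item $L_h=L$, and the axis is one of the lines $t_j=0$ or $t_j=2w$.
\item $L_h^2=D^2-4w'^2$ and $|t_h(V)|\ge w'$.
\item $L_h>D$.
\end{enumerate}

\subsection{The Estimate on the Dodecahedron}\label{estimate}

Consider Type 1. The axes $t_0=0$, $t_1=0$, $t_4=0$ belong to $g$ and to the equators through the ends of $\Sigma$, so these are done. Let $k$ be the second equator through $K$. It crosses $g$ at $72\dg$, so $\sin\theta_h\le\sin\theta_k$. For all the other Type 1 axes, (\ref{table}) shows that $|t_h|\ge|t_k|$ on $C$. Hence $F_h\ge F_k\ge F_g$.

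Now consider Types 2 and 3. Let $r=|m-V|$ and
$$\psi(r)=4w'^2-4\max(w'-r,0)^2<0.202.$$
For both types, (\ref{mid}) gives $F_h\ge D^2-2D\delta-\psi(r)$.

Let $P$ now denote the smaller of the two products in (\ref{step}). On $OKJ$ we have $P\le|KO||KJ|/4<0.03$. On $\Sigma_1$, using the end $M$, we have $P\le T/4<0.182$. Since $\delta\le|OV|<1.24$, Equation (\ref{step}) gives $\delta<0.15$, and then $2D\delta\le8.4P$. So it suffices to prove
\begin{equation}\label{goal}
4(w^2-y^2)\ge8.4P+\psi(r).
\end{equation}

On $OKJ$ we have $|y|\le c$. The left side exceeds $1.5$ and the right side is less than $0.5$.

On $\Sigma_1$ we have $y\ge t_1(J)>-0.17$. Put $x=w-y$. If $x\ge0.5$ then $|y|<0.191$. The left side exceeds $1.76$ and the right side is less than $1.74$.

Suppose finally that $m\in\Sigma_1$ and $x\le0.5$. Let $\xi$ and $\zeta$ be the distances from $m$ to the lines $MV$ and $OV$. Checking at $V,M,K$ shows that $x=\xi+T'\zeta$. The end $M$ gives $P\le T\xi$, and the end $K$ gives $P\le|KV|\zeta\le0.855\,\zeta$. Therefore $8.4P\le3.06x$. The left side of (\ref{goal}) equals $8wx-4x^2$, and $8w>5.52$. So it is enough to show
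$$2.46x-4x^2\ge\psi(r).$$
For $0.18\le x\le0.5$ the left side is at least $0.23$, by concavity. For $x\le0.18$, note that $V-m$ makes an angle of at most $36\dg$ with the leaves. Hence $r\le1.24x<w'$ and $\psi(r)\le2.23x-6x^2$. This completes the proof of the Comparison Lemma.

\section{The Dynamics and the Cities}

In this section we prove Corollary \ref{cities}.

\subsection{The Limit Set}

For $p$ interior to $\Sigma$, Theorem \ref{main} selects $p_+$ or $p_-$ according as
$$2y(p)+y(p_+)+y(p_-)$$
is positive or negative. This function increases strictly along each leaf. It is negative at the bottom of the leaf and positive at the top. So it vanishes once on each leaf, and its zeros form an arc from $K$ to $K'$, which we call the {\it interface\/}.

An orbit starting above the interface moves strictly up its leaf. Its limit satisfies $p_+=p$, and so is the top endpoint. Below the interface the orbit tends to the bottom endpoint. From the interface it may go either way. Since $\G_p=\{p\}$ on $\E$, both the fixed set and the limit set equal $\E$.

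\subsection{The Cities}

Let $Y$ be the height of $R_K^{\pm}p$. Differentiating the equation given by (\ref{bisect}), we get
$$\pm L(1\pm\beta)\,\partial_sY=4s\sin\theta-2(y+Y)\cos\theta.$$
The right side is $4$ times the distance from the midpoint of $p$ and $R_K^\pm p$ to the axis of $k$. So $|R_K^{\pm}p-p|$ increases strictly as $p$ moves horizontally away from $K$. It follows that $R_K^+p=R_{K'}^+p$ exactly once on each horizontal segment of $\Sigma$. These points form an arc $W_+$ from the bottom vertex of $\Sigma$ to the top vertex. We define $W_-$ likewise.

Since
$$|R_K^{\pm}p-p|=\frac{L(\alpha^2-\beta^2)}{2(1\pm\beta)\sin\theta},$$
the interface and $W_\pm$ consist of arcs of curves of degree at most $3$. It remains to show that $W_+$ and $W_-$ each meet the interface just once. Then $W_+$ cuts the part above the interface into two disks, and $W_-$ does the same below.

In a state with bilateral symmetry, $W_+=W_-$ is the central leaf, and we are done. The only other state, up to symmetry, is $\Sigma_1$. Let $s\in[0,T]$ be the horizontal coordinate, measured from $K$. For $m\in\Sigma_1$, let $f_K(m)$ and $f_M(m)$ be the least values of $\delta$ giving equality in (\ref{step}) at the two ends. Both are less than $0.2$, so $df/dP\in[0.7,0.73]$. Also $\varphi=\min(f_K,f_M)<0.15$, as in \S\ref{estimate}.

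For $p$ on the interface, the midpoints of $pp_+$ and $pp_-$ are $(s,u)$ and $(s,-u)$, where
\begin{equation}\label{inter}
4u=\varphi(s,u)+\varphi(s,-u).
\end{equation}
In particular $u<0.075$. The point $p$ lies on $W_{\pm}$ exactly when $f_K=f_M$ at $(s,\pm u)$.

At the end $K$ we have $\partial_sP=|t_k|\le w$ and $\partial_yP=-s\cos\theta-y\sin\theta$. The formulas at $M$ are the same, with $s$ replaced by $T-s$ and the sign of $\partial_s$ reversed. So, on the convex part of $\Sigma_1$ where $|y|\le0.075$,
$$|\partial_sf_K|,\ |\partial_sf_M|<0.51,\qquad
|\partial_yf_K|+|\partial_yf_M|\le0.73(T\cos36\dg+0.15)<0.54,$$
$$\partial_s(f_K-f_M)\ge0.7\big(T\sin36\dg-0.075(\cos72\dg+\cos36\dg)\big)>0.24.$$
By (\ref{inter}), $u$ is a $0.35$-Lipschitz function of $s$. Since $0.35\times0.54<0.24$, the function $f_K-f_M$ increases strictly along both curves $(s,\pm u(s))$. So it vanishes just once on each. This proves Corollary \ref{cities}.

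\section{The Cubes}

\subsection{The Chains}

Let $X=\partial[-1,1]^N$ and $n=N-1$. Number the coordinates $0,\ldots,n$, and use the chamber
$$C=\{(1,x):\ 1\ge x_1\ge\cdots\ge x_n\ge0\}.$$
Let $p=(1,x)$ and $q=(1,y)$ lie in $C$. The four facets normal to the coordinates $0$ and $i$ form the product of a circle of length $8$ with a cube. Hence, for each $i$,
\begin{equation}\label{belt}
d_X(Ap,q)^2\le(4-|x_i-y_i|)^2+\sum_{j\ne i}(x_j+y_j)^2.
\end{equation}

Let $(\epsilon,i)$ be the facet on which coordinate $i$ equals $\epsilon$. For $p,q$ interior to $C$, a shortest path from $p$ to $Aq$ visits facets
$$(+,0),\ (\epsilon_1,i_1),\ \ldots,\ (\epsilon_k,i_k),\ (-,0).$$
By Lemma \ref{once}, the numbers $\epsilon_jx_{i_j}$ decrease. The indices $i_j$ are distinct, because a path through $(+,0)$, $(+,i)$, $(-,i)$ crosses the mirror that swaps coordinates $0$ and $i$ twice. We call a chain with these two properties {\it admissible\/}.

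When we unfold $(\epsilon,i)$ against $(\epsilon',i')$, the direction $\epsilon'e_{i'}$ continues as $-\epsilon e_i$, and the other coordinate directions are unchanged. So the unfolded segment has the following $n$ orthogonal components:
\begin{equation}\label{tracks}
\begin{array}{ll}
4-\epsilon_1x_{i_1}+\epsilon_ky_{i_k};&\\
2-\epsilon_{j+1}x_{i_{j+1}}+\epsilon_jy_{i_j}&\hbox{for }1\le j<k;\\
x_i+y_i&\hbox{for each unused index }i.
\end{array}
\end{equation}
Let $F(x,y)$ be the sum of their squares. By continuity, for all $p,q\in C$, the number $d_X(Ap,q)^2=d_X(p,Aq)^2$ is at least the minimum of $F(x,y)$ over the admissible chains.

Define $\ell(p)^2=16+4(x_2^2+\cdots+x_n^2)$.

\begin{lemma}\label{diag}
Every admissible chain has $F(x,x)\ge\ell(p)^2$. The inequality is strict if the chain uses an index $i$ with $x_i<x_1$. In particular $d_X(p,Ap)=\ell(p)$.
\end{lemma}

\startproof
The case $k=1$ is immediate, and the last statement follows from the first and (\ref{belt}). Let $k\ge2$. Put $z_j=\epsilon_jx_{i_j}$, $\Delta=z_1-z_k$ and $\mu=\min(|z_1|,|z_k|)$. Expanding (\ref{tracks}), we get
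$$F(x,x)=16+4|x|^2-4\max_jz_j^2+S,$$
$$S=(2-\Delta)^2+\sum_{j<k}(z_j-z_{j+1})^2+4\sum_{1<j<k}(1-z_j^2)-4\mu^2.$$
It suffices to show that $S\ge0$, with equality only if all $|z_j|=1$.

If $z_1z_k\ge0$ then $2-\Delta\ge1+\mu\ge2\mu$, and the claim follows.

Otherwise choose $j$ with $z_j\ge0>z_{j+1}$. For $b,c\in[0,1]$,
$$(b+c)^2+4(1-b^2)-(1+c)^2=(1-b)(3+3b-2c)\ge0,$$
with equality only if $b=1$. So, in the term $(|z_j|+|z_{j+1}|)^2$, we may replace each entry whose index is not $1$ or $k$ by $1$, at the cost of its term in the last sum. The result is at least $4\mu^2$. Thus $S\ge0$. Equality forces $\Delta=2$, and $|z_l|=1$ for $1<l<k$.
\endproof

\subsection{The Fixed Points}

\begin{lemma}\label{fixed}
The point $p=(1,x)\in C$ is fixed if and only if $x=(t,\ldots,t)$ with either $t=1$ or $(3N-7)t\le9-N$.
\end{lemma}

\startproof
Suppose the $x_i$ are not all equal. Let $i$ be the first index with $x_i<x_1$, and get $q\in C$ from $p$ by slightly increasing $x_i$. A chain using $i$ has $F(x,y)>\ell(p)^2$, by Lemma \ref{diag} and continuity. A chain not using $i$ has $F(x,y)>F(x,x)\ge\ell(p)^2$. So $p$ is not fixed.

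Next we bound the distance from any $Ap$, with $p\in C$, to the vertex $v=(1,\ldots,1)$. In an admissible chain the plus signs precede the minus signs. Set $y=(1,\ldots,1)$ in (\ref{tracks}). Every component is then at least $1+x_n$, and one is at least $3+x_n$. The large component is the first one if the signs all agree, and otherwise the one where the sign changes. Hence
\begin{equation}\label{vertex}
d_X(Ap,v)^2\ge(3+x_n)^2+(n-1)(1+x_n)^2.
\end{equation}

Now let $x=(t,\ldots,t)$ and $q\in\G_p$. By Lemma \ref{chamber} and symmetry we may assume $q\in C$. Apply (\ref{belt}) with an index $i$ maximizing $|y_i-t|$, and put $e=\min(|y_i-t|,1-t)$. We get
$$d_X(Ap,q)^2\le Q(e),\qquad Q(e)=(4-e)^2+(n-1)(2t+e)^2.$$
The function $Q$ is convex on $[0,1-t]$. We have $Q(0)=\ell(p)^2$, and $Q(1-t)\le d_X(Ap,v)^2$ by (\ref{vertex}). Therefore
\begin{equation}\label{rad}
\max_qd_X(Ap,q)^2=\max\big(Q(0),\ Q(1-t)\big).
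\end{equation}
So $p$ is fixed exactly when
$$Q(1-t)-Q(0)=(1-t)\big((3N-7)t+N-9\big)\le0.$$
This is the stated condition.
\endproof

\subsection{Proof of Theorem \ref{ncube}}

Let $q\in\G_p$. By Lemma \ref{chamber} we may take $p,q\in C$. Equation (\ref{belt}) with $i=1$ gives
\begin{equation}\label{lyap}
\ell(p)^2\le d_X(Ap,q)^2\le\frac{\ell(p)^2+\ell(q)^2}2-7|x_1-y_1|-\sum_{j\ge2}(x_j-y_j)^2.
\end{equation}
Extend $\ell$ and $x_1$ to $X$ by symmetry. By (\ref{lyap}), the bounded function $\ell^2$ is nondecreasing along an orbit. Its increments control the steps, so the steps tend to $0$ and the changes in $x_1$ are summable. Thus $x_1$ converges to some number $t$.

Since the steps tend to $0$, every accumulation point of the orbit is fixed. By Lemma \ref{fixed}, it is one of the finitely many images of $(1,t,\ldots,t)$. A sequence in $X$ with finitely many accumulation points, whose steps tend to $0$, converges. Conversely, each fixed point is the limit of a constant orbit. Lemma \ref{fixed} now gives the limit set.

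By (\ref{lyap}) the diameter is $\max\ell=\sqrt{4N+8}$. By Lemma \ref{diag} and (\ref{vertex}), every point is at distance at least $\max(4,\sqrt{N+7})$ from some other point. By (\ref{rad}) with $t=0$, this bound is attained at the center of a facet.
\endproof

\subsection{Proof of Theorem \ref{cube}}

Let $N=3$ and $p=(s,y)\in C$. The equators through the face center $K=O$ are the coordinate axes. Their glides $g,k$ account for the chains with one intermediate face. The first expression in $Y_*$ is the height of $R_K^+p$, and it lies in $[y,s]$.

There are four admissible chains with two intermediate faces. Let $q=(s,Y)$ and $B=2-2s+s^2$. By (\ref{tracks}), the values of $(F-F_g)/2$ are as follows.
$$\begin{array}{ll}
(+,1),(+,2):&B-2y-sy+(4-s-y)Y\\
(+,1),(-,2):&B+2y+sy-(4-s+y)Y\\
(+,2),(-,1):&B-4y+sy+(2+s-y)Y\\
(-,2),(-,1):&B+4y-sy-(2+s+y)Y
\end{array}$$
By Lemma \ref{diag}, all four are nonnegative at $Y=y$, and positive there if $y<s$. The first and third increase with $Y$. The fourth exceeds the second by $2(1-s)(y+Y)\ge0$. The second vanishes at the second expression in $Y_*$. Hence $q_*=(s,Y_*)$ lies in $C$ and $d_X(Ap,q_*)^2=F_g(p,q_*)$.

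We claim that all other points of $C$ are strictly closer to $Ap$. If the first expression is the minimum, this follows from (\ref{circ}) and the Triangle Lemma, whose proof applies verbatim at $K=O$.

Suppose the second expression is the minimum. For $q=(q_1,q_2)\in C$, the chain $(+,1),(-,2)$ gives $F=|q-Z|^2$, where $Z=(-2-y,4-s)$. Parametrized by $[0,1]$, the unfolded segment meets the lines of the three edges at the times
$$\frac{1-s}{4-s-q_2}\ \le\ \frac13\ \le\ \frac{1+y}{2+y+q_1}\ \le\ \frac23\ \le\ \frac{3-s}{4-s-q_2}.$$
These are in the right order, so the segment is a path on $X$ and $d_X(Ap,q)\le|q-Z|$.

The point $q_*$ is the circumcenter of $Z$ and $g^{\pm1}p=(s\pm4,-y)$. The triangle with these vertices contains $[0,1]^2$. Indeed, only the corner $(1,1)$ is in doubt, and the condition there is $s^2+4y+y^2\le6$. Now (\ref{circ}) proves the claim.

Lemma \ref{chamber} and symmetry now give $\G_p$. When $y<s$ we have $y<Y_*<s$. So the orbit moves along its leaf and converges to the diagonal, which consists of fixed points.
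\endproof

\section{References}

\noindent
[{\bf BBI}] D. Burago, Yu. Burago and S. Ivanov, {\it A Course in Metric Geometry\/}, Graduate Studies in Mathematics {\bf 33}, A.M.S. (2001).
\medskip

\noindent
[{\bf MP}] E. Miller and I. Pak, {\it Metric combinatorics of convex polyhedra: cut loci and nonoverlapping unfoldings\/}, Discrete Comput. Geom. {\bf 39} (2008), pp. 339--388.
\medskip

\noindent
[{\bf R1}] J. Rouyer, {\it Antipodes sur le t\'etra\`edre r\'egulier\/}, J. Geom. {\bf 77} (2003), pp. 152--170.
\medskip

\noindent
[{\bf R2}] J. Rouyer, {\it On antipodes on a convex polyhedron\/}, Adv. Geom. {\bf 5} (2005), pp. 497--507.
\medskip

\noindent
[{\bf S1}] R. E. Schwartz, {\it The Farthest Point Map on the Regular Octahedron\/}, arXiv:2004.11852.
\medskip

\noindent
[{\bf S2}] R. E. Schwartz, {\it The Farthest Point Map on the Regular Dodecahedron\/}, arXiv:2104.02567.
\medskip

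\noindent
[{\bf W}] Z. Wang, {\it Farthest Point Map on a Centrally Symmetric Convex Polyhedron\/}, Geom. Dedicata {\bf 204} (2020), pp. 73--97.
\medskip

\noindent
[{\bf Y}] Y. Yamagishi, {\it The farthest point map on the $4$-cube\/}, arXiv:2412.16862.

\end{document}
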